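# Cutting a link is changing a basis: a short proof of the logarithmic Hennings theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova, Blanchet and Geer constructed a modified trace for restricted quantum $\mathfrak{sl}_2$ and used it to define an invariant of coloured links in 3-manifolds. We give short proofs of their three main theorems. The regular module $U^{\otimes n}$ is free and has $n$ natural bases. Computing one matrix trace in these bases gives the $n$ ways of cutting the link. All values of the modified trace come from one residue, so the structure of the projective modules is not needed.

## 1. The theorems

Fix an integer $p\ge2$. Put $q^x=\exp(\mathrm i\pi x/p)$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. The Hopf algebra $U$ is generated by $E$, $F$ and a grouplike element $K$, with

$$E^p=F^p=0,\quad K^{2p}=1,\quad KE=q^2EK,\quad KF=q^{-2}FK,\quad [E,F]=\frac{K-K^{-1}}{q-q^{-1}},$$

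$$\Delta E=1\otimes E+E\otimes K,\quad \Delta F=K^{-1}\otimes F+F\otimes1,\quad S(E)=-EK^{-1},\quad S(F)=-KF.$$

The monomials $E^aF^bK^l$ with $0\le a,b<p$ and $l\in\mathbb Z/2p$ form a basis. The element $g=K^{p+1}$ satisfies $S^2(x)=gxg^{-1}$. The Casimir element

$$\Omega=(q-q^{-1})^2FE+qK+q^{-1}K^{-1}=(q-q^{-1})^2EF+q^{-1}K+qK^{-1}$$

is central. Modules are finite-dimensional left modules. We use Sweedler notation, and write $\ell_x$ and $\rho_x$ for left and right multiplication by $x$.

For $f\in\operatorname{End}_U(V\otimes P\otimes W)$ put

$$\operatorname{ptr}(f)=(\operatorname{tr}_V\otimes\operatorname{id}\otimes\operatorname{tr}_W)\big((g^{-1}\otimes1\otimes g)f\big)\in\operatorname{End}_U(P),$$

where $\operatorname{tr}$ is the ordinary trace. This is the left categorical partial trace over $V$ composed with the right one over $W$.

For $1\le j\le p$, let $P_j^\pm$ be the projective cover of the simple module of highest weight $\pm q^{j-1}$. For $j<p$, the endomorphism $x_j^\pm$ of [BBG] sends the generating vector $v\in P_j^\pm$ of that weight to $FEv$. Equivalently, it is the action of

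$$\big(\Omega\mp(q^j+q^{-j})\big)/(q-q^{-1})^2 .$$

**Theorem A** ([BBG, Theorem 1]). *There is a unique family of linear forms $t_P:\operatorname{End}_U(P)\to\mathbb C$, indexed by the projective modules, such that*

1. *$t_P(f'f)=t_{P'}(ff')$ for all $f:P\to P'$ and $f':P'\to P$;*
2. *$t_{V\otimes P\otimes W}(f)=t_P(\operatorname{ptr}f)$ for all modules $V,W$;*
3. *$t_{P_p^+}(\operatorname{id})=(-1)^{p-1}$.*

*Moreover $t_{P_p^-}(\operatorname{id})=1$, and for $1\le j<p$,*

$$t_{P_j^\pm}(\operatorname{id})=(\pm1)^{p-1}(-1)^j(q^j+q^{-j}),\qquad t_{P_j^\pm}(x_j^\pm)=(\pm1)^p(-1)^j[j]^2.$$

Condition 2 is equivalent to the left and right partial trace properties together.

**Theorem B** ([BBG, Theorem 2]). *For $f\in\operatorname{End}_U(U\otimes U)$, the number $t_{U\otimes U}(f)$ equals $t_U$ of either partial trace of $f$. The pairing $(z,h)\mapsto t_U(\rho_{zh})$ between the centre $Z(U)$ and $\mathrm{HH}_0(U)=U/[U,U]$ is non-degenerate.*

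Let $D=U\oplus kU$ be obtained by adjoining a grouplike $k$ with $k^2=K$, $kE=qEk$ and $kF=q^{-1}Fk$. By [FGST], $D$ is a ribbon Hopf algebra with balancing element $g$ and

$$R=\frac1{4p}\sum_{m=0}^{p-1}\ \sum_{a,b\in\mathbb Z/4p}\frac{(q-q^{-1})^m}{[m]!}\,q^{m(m-1)/2+m(a-b)-ab/2}\,E^mk^a\otimes F^mk^b,$$

$$r=\frac{1-\mathrm i}{2\sqrt p}\sum_{m=0}^{p-1}\sum_{l=0}^{2p-1}\frac{(q-q^{-1})^m}{[m]!}\,q^{-m/2+ml+(l+p+1)^2/2}\,F^mE^mK^l .$$

Define $\mu\in U^*$ to vanish on all basis monomials except $E^{p-1}F^{p-1}g$, where it takes the value $\zeta$. The constants are

$$\zeta=-\sqrt{2/p}\,([p-1]!)^2,\qquad \delta=\frac{1-\mathrm i}{\sqrt2}\,q^{(3-p^2)/2}.$$

Let $M$ be a closed connected oriented 3-manifold containing a framed oriented link $L=L^+\cup L^-$. Colour the components of $L^+$ by $z_1,\dots,z_{m_+}\in Z(U)$, and those of $L^-$ by $h_1,\dots,h_n\in\mathrm{HH}_0(U)$.

Present $M$ by surgery on an $m_0$-component link $L^0\subset S^3$ whose linking matrix has signature $s$. Choose a string link $T=(T^+,T^0,T^-)$ with closure $\mathcal L=(L^+,L^0,L^-)$, and let $J_T$ be its universal $D$-invariant.

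**Theorem C** (the main theorem, [BBG, Theorem 3]). *The element $J_T$ lies in $U^{\otimes(m_++m_0+n)}$, and*

$$X=\big(\mu(z_1\,\cdot)\otimes\dots\otimes\mu(z_{m_+}\,\cdot)\otimes\mu^{\otimes m_0}\otimes\operatorname{id}^{\otimes n}\big)(J_T)$$

*commutes with the diagonal image of $U$ in $U^{\otimes n}$. With $h=h_1\otimes\dots\otimes h_n$, the number*

$$\mathrm H^{\log}(M,L)=\delta^s\,t_{U^{\otimes n}}(\ell_X\rho_h)$$

*depends only on the oriented diffeomorphism class of the coloured pair $(M,L)$. For $n=0$ the formula means $\delta^sX$.*

## 2. Earlier proofs and what is new

### Earlier proofs

Theorem C extends work of Hennings [He] (the case $n=0$) and Murakami [Mu] (the case $n=1$).

The original proof [BBG] obtains a left and a right trace from a categorical existence theorem [GKP]. It computes both through fusion rules and recursions, and finds that they agree. It then uses explicit bases of $Z(U)$ and $\mathrm{HH}_0(U)$, and a generation theorem for tangles due to Bruguières.

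The simplest later route I know has two parts.

- Beliakova, Blanchet and Gainutdinov [BBGa] identify the modified trace with the symmetrised integral; Faitg [Fa] found this for $U$ independently. The proof in [BBGa] uses a reduction lemma and an analysis of $\operatorname{End}_U(U\otimes U)$. The values in Theorem A then come from explicit formulas for primitive idempotents.
- De Renzi, Geer and Patureau-Mirand [DGP] extend the Reshetikhin–Turaev functor to bichrome graphs and renormalise it with this trace. They recover $\mathrm H^{\log}$ from their invariant for $D$.

The algebraic treatment in [GHP] also derives its left–right symmetry from the theory of modified traces. The papers [BBGa, DGP, GHP] cover more general Hopf algebras than we do.

### What is new

The theorems are known. The contribution is the proof, which makes three simplifications.

1. **One computation gives the partial trace properties and all cuttings.** Lemma 2 is a direct calculation in a basis of $V\otimes U\otimes W$. The choice of linear form and the use of freeness come from [BBGa]. Treating arbitrary $V$ and $W$ at once removes the reduction lemma and the study of centraliser algebras.
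2. **One residue gives all the values.** Formula (4) uses no fusion rules, bases of projective modules or formulas for idempotents. Its input is the familiar Chebyshev relation for $\Omega$; see for instance [FGST, CGP].
3. **The classical universal invariant suffices.** The automorphism $k\mapsto-k$ replaces Bruguières' theorem. Every symmetric form on $U$ extends by zero to a symmetric form on $D$, so we need neither bichrome graphs nor a modified trace for $D$.

As in [Mu, BBG], we cut one component and evaluate the others. As in [RT], we check surgery invariance on the local Fenn–Rourke move.

### What is quoted

Besides the description of $U$ and $D$ above and textbook algebra, we use four classical facts. No theorem on modified traces or on Hennings-type 3-manifold invariants is used.

**(J1) The universal invariant** ([He], [Oh, Ch. 4], [Ha, §7]). Take a diagram of a framed oriented tangle. Label the branches of each crossing by the legs of $R^{\pm1}$, applying $S$ on downward branches. Label left-to-right caps by $g$ and left-to-right cups by $g^{-1}$. Multiply the labels along each component, writing from right to left.

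The result $J$ is an isotopy invariant, with a tensor factor $D$ for each arc and $D/[D,D]$ for each circle. Reversing a circle applies $S$ to its factor. Closing an upward strand on the left multiplies its factor by $g^{-1}$; closing it on the right multiplies it by $g$.

**(J2) Operators** ([Oh, Ch. 4], [Tu, Ch. I and XI]). Suppose each component is an arc joining a bottom point to the point above it. Colour the arcs by $D$-modules. Letting each factor of $J$ act on its colour, or by transposition on the dual for a downward arc, gives the Reshetikhin–Turaev operator.

This operator is $D$-linear. A bundle of parallel strands may be treated as one strand coloured by the tensor product. A positive double crossing acts by $R_{21}R$, and a positive twist acts by $r^{-1}$.

**(T1) Cutting.** Let $N$ be a component of a framed oriented link $\mathcal L\subset S^3$. Removing a small ball around a point of $N$ gives a $(1,1)$-tangle whose isotopy class depends only on that of $(\mathcal L,N)$. This is the usual correspondence between links with a marked component and long links.

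**(T2) Kirby calculus in Fenn–Rourke form** ([FR]; for pairs, [RT, §7] and [Tu, II.3]). Two surgery presentations of $(M,L)$, with $L^0$ unoriented, are related by isotopies and by the following move and its inverse. Delete from $L^0$ an unknot of framing $\epsilon=\pm1$ that encircles a possibly empty bundle of strands of $\mathcal L$. Then give the bundle a full ribbon twist of sign $-\epsilon$.

## 3. A linear form

Define $\lambda\in U^*$ to vanish on all basis monomials except $E^{p-1}F^{p-1}$, where it takes the value

$$\eta=2p^3/(q-q^{-1})^{2p-2}.$$

**Lemma 1.** *The form $\lambda$ is symmetric, that is, $\lambda(xy)=\lambda(yx)$. The pairing $(x,y)\mapsto\lambda(xy)$ is non-degenerate, $\lambda\circ S=\lambda$, and*

$$\lambda(x_{(1)})\,x_{(2)}=\lambda(x)\,g^{-1},\qquad x_{(1)}\,\lambda(x_{(2)})=\lambda(x)\,g.\tag{1}$$

*Proof.* Consider a word in $E,F,K^{\pm1}$ in which at least one of $E,F$ occurs at most $p-1$ times. When we reorder it, each commutator term loses one $E$ and one $F$, so $\lambda$ kills it. Thus $\lambda$ of the word may be computed as if $E$ and $F$ commuted. In particular, it vanishes unless $E$ and $F$ each occur $p-1$ times and the total exponent of $K$ is $0$ modulo $2p$. Call such a word *full*.

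*Symmetry.* It suffices to take $x\in\{E,F,K\}$ and $y$ a basis monomial. Both sides vanish unless $xy$ is full, so suppose it is. If $x=K$, then $x$ commutes with $y$. Otherwise $y$ contains no $K$, and both sides equal $\eta$.

*Non-degeneracy.* Given $x\ne0$, choose a monomial $E^aF^bK^l$ occurring in $x$ with $a+b$ maximal. Put $y=K^{-l}E^{p-1-a}F^{p-1-b}$. Every word in $xy$ has at most $2p-2$ letters from $\{E,F\}$, and exactly one word is full. Hence $\lambda(xy)\neq0$.

*Antipode.* The word $S(E^aF^bK^l)=K^{-l}(-KF)^b(-EK^{-1})^a$ is full only when $a=b=p-1$ and $l=0$. It then equals $F^{p-1}E^{p-1}$, because $K$ commutes with each $F^\nu E^\nu$.

*Identities (1).* For $x=E^aF^bK^l$, expand

$$\Delta x=(1\otimes E+E\otimes K)^a(K^{-1}\otimes F+F\otimes1)^b(K^l\otimes K^l).$$

A tensor factor can be full only if it receives every $E$ and $F$, and $x=E^{p-1}F^{p-1}$. The relevant terms are then $x\otimes K^{p-1}=x\otimes g^{-1}$ and $K^{1-p}\otimes x=g\otimes x$. ∎

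By definition and symmetry, $\mu(x)=(\zeta/\eta)\lambda(g^{-1}x)$. So (1) gives

$$\mu(x_{(1)})\,x_{(2)}=\mu(x)\,1.\tag{2}$$

## 4. The trace formula

We use the matrix trace of Hattori and Stallings, followed by $\lambda$. Let $Q$ be a free $U$-module with basis $(e_i)$. For $f\in\operatorname{End}_U(Q)$ write $f(e_i)=\sum_jf_{ij}e_j$, and put

$$t_Q(f)=\sum_i\lambda(f_{ii}).$$

For maps $f:Q\to Q'$ and $f':Q'\to Q$ of based free modules, symmetry of $\lambda$ gives

$$t_Q(f'f)=\sum_{i,j}\lambda(f_{ij}f'_{ji})=t_{Q'}(ff').$$

In particular, $t_Q$ does not depend on the basis. Note that $t_U(f)=\lambda(f(1))$.

**Lemma 2.** *For all modules $V$ and $W$, the module $V\otimes U\otimes W$ is free, and each of its endomorphisms $f$ satisfies*

$$t_{V\otimes U\otimes W}(f)=\lambda\big((\operatorname{ptr}f)(1)\big).$$

*Proof.* The map

$$a\otimes v\otimes w\longmapsto a\cdot(v\otimes1\otimes w)=a_{(1)}v\otimes a_{(2)}\otimes a_{(3)}w$$

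has inverse $v\otimes a\otimes w\mapsto a_{(2)}\otimes S^{-1}(a_{(1)})v\otimes S(a_{(3)})w$. So linear bases $(v_i)$ of $V$ and $(w_j)$ of $W$ give a $U$-basis $(v_i\otimes1\otimes w_j)$.

By linearity we may therefore assume that

$$f(v\otimes1\otimes w)=a\cdot(Av\otimes1\otimes Bw)$$

for some $a\in U$, $A\in\operatorname{End}_{\mathbb C}V$ and $B\in\operatorname{End}_{\mathbb C}W$. Computing in this basis gives $t(f)=\lambda(a)\operatorname{tr}A\operatorname{tr}B$. On the other hand,

$$(\operatorname{ptr}f)(1)=\operatorname{tr}(g^{-1}a_{(1)}A)\;a_{(2)}\;\operatorname{tr}(g\,a_{(3)}B).$$

By (1), $\lambda(a_{(2)})\,a_{(1)}\otimes a_{(3)}=\lambda(a)\,g\otimes g^{-1}$. So applying $\lambda$ to the last display also gives $\lambda(a)\operatorname{tr}A\operatorname{tr}B$. ∎

## 5. Proofs of Theorems A and B

### Existence

For a projective module $P$, choose finitely many maps $\iota_i:P\to U$ and $\pi_i:U\to P$ with $\sum_i\pi_i\iota_i=\operatorname{id}_P$. Put

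$$t_P(f)=\sum_it_U(\iota_if\pi_i).$$

Given such a choice for $P'$ as well, and maps $f:P\to P'$ and $f':P'\to P$, we have

$$t_P(f'f)=\sum_{i,j}t_U\big((\iota_if'\pi_j')(\iota_j'f\pi_i)\big)=t_{P'}(ff').$$

This proves condition 1. Taking $P'=P$ and $f'=\operatorname{id}$ shows that $t_P$ is independent of the choice. In particular, it agrees with §4 on free modules.

For condition 2, cyclicity and Lemma 2 give

$$t_{V\otimes P\otimes W}(f)=\sum_it_{V\otimes U\otimes W}\big((1\otimes\iota_i\otimes1)f(1\otimes\pi_i\otimes1)\big)=\sum_it_U\big(\iota_i(\operatorname{ptr}f)\pi_i\big)=t_P(\operatorname{ptr}f).$$

### Normalisation and values

Fix a sign and $1\le j\le p$. Put $w=\pm q^j$ and $c=w+w^{-1}$. Let

$$e=\frac1{2p}\sum_{l=0}^{2p-1}(qw^{-1}K)^l$$

be the projector onto the $K$-eigenvalue $q^{-1}w=\pm q^{j-1}$. Since $q^2$ has order $p$, we have $eE^aF^be=0$ for distinct $a,b\in\{0,\dots,p-1\}$. So $eUe$ has basis $E^mF^me$, $0\le m<p$.

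From $E^{m+1}F^{m+1}=E^m(EF)F^m$ and the second formula for $\Omega$, induction gives

$$(q-q^{-1})^{2m}E^mF^me=\prod_{\nu=1}^m\big(\Omega-q^{-2\nu}w-q^{2\nu}w^{-1}\big)\,e.\tag{3}$$

Hence $e,\Omega e,\dots,\Omega^{p-1}e$ is also a basis. The left side of (3) vanishes for $m=p$. Therefore $\xi\mapsto\Omega e$ identifies $eUe$ with $\mathbb C[\xi]/(\Psi)$, where

$$\Psi(\xi)=\prod_{\nu=1}^p(\xi-q^{-2\nu}w-q^{2\nu}w^{-1}),\qquad \Psi(y+y^{-1})=y^p+y^{-p}-2w^p.$$

The second identity follows from $y+y^{-1}-b-b^{-1}=y^{-1}(y-b)(y-b^{-1})$ and $w^{2p}=1$.

By (3), $\lambda(\Omega^me)$ is $0$ for $m<p-1$ and is $p^2$ for $m=p-1$. It follows that, for every polynomial $f$,

$$\lambda(f(\Omega)e)=p^2\sum_{\xi_0\in\mathbb C}\operatorname*{Res}_{\xi=\xi_0}\frac{f(\xi)\,d\xi}{\Psi(\xi)}.$$

Indeed, both sides vanish on multiples of $\Psi$, and they agree on $1,\xi,\dots,\xi^{p-1}$.

Let $e'\in eUe$ be the idempotent belonging to the root $c$ of $\Psi$ in the Chinese remainder decomposition. The projective module $Ue'$ has the local endomorphism ring $e'Ue'$, so it is indecomposable. A highest weight vector $v$ of weight $\pm q^{j-1}$ satisfies $ev=v$ and $\Omega v=cv$, hence $e'v=v$. Thus $Ue'$ maps onto the simple module of that highest weight, and $Ue'\cong P_j^\pm$.

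Multiplication by $e'$ retains only the residue at $c$. Hence

$$\boxed{\ t_{P_j^\pm}\big(f(\Omega)\big)=\lambda\big(f(\Omega)e'\big)=p^2\operatorname*{Res}_{\xi=c}\frac{f(\xi)\,d\xi}{\Psi(\xi)}\ }\tag{4}$$

To evaluate this, put $\xi=y+y^{-1}$ with $y=w\exp\tau$. Then

$$\Psi=w^pp^2\tau^2\big(1+O(\tau^2)\big),\qquad \xi-c=(w-w^{-1})\tau+\tfrac c2\tau^2+O(\tau^3).$$

If $j=p$, then $w=\mp1$ and $\Psi'(c)=p^2w^{p-1}\ne0$. So $\operatorname{End}_U(P_p^\pm)=\mathbb C$ and $t(\operatorname{id})=(\mp1)^{p-1}$. This includes condition 3.

If $j<p$, then $\tau$ is a local coordinate at $c$, and (4) gives

$$t(\operatorname{id})=w^p(w+w^{-1}),\qquad t(\Omega-c)=w^p(w-w^{-1})^2.$$

Since $w^p=(\pm1)^p(-1)^j$ and $\Omega-c$ acts as $(q-q^{-1})^2x_j^\pm$, these are the stated values.

### Uniqueness

The argument is standard. The difference of two solutions vanishes on $\operatorname{End}_U(P_p^+)=\mathbb C$. By condition 2 it vanishes for every module $P_p^+\otimes W$, and by condition 1 for every direct summand of such a module. Every projective $P$ is such a summand, because the evaluation map $P_p^+\otimes(P_p^+)^*\otimes P\to P$ is onto and so splits. This proves Theorem A. ∎

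### Theorem B

The first assertion is a case of Lemma 2. For the second, note that $t_U(\rho_{zh})=\lambda(zh)$ and $\lambda(z[x,y])=\lambda([z,x]y)$. So $Z(U)$ is exactly the orthogonal complement of $[U,U]$ for the non-degenerate pairing of Lemma 1. ∎

## 6. Proof of Theorem C

### Step 1. The invariant $J_T$ has all its factors in $U$

Let $\sigma$ be the algebra automorphism of $D$ that fixes $U$ and sends $k$ to $-k$. It commutes with $S$, and its fixed subalgebra is $U$. The element $\kappa=k^{2p}\in U$ is central in $D$, with $\kappa^2=1$ and $S(\kappa)=\kappa$. Shifting $b$, respectively $a$, by $2p$ in the formula for $R$ gives

$$(\sigma\otimes\operatorname{id})R^{\pm1}=(1\otimes\kappa)R^{\pm1},\qquad(\operatorname{id}\otimes\sigma)R^{\pm1}=(\kappa\otimes1)R^{\pm1}.$$

Apply $\sigma$ to the $i$-th factor of $J_T$. Each passage of strand $i$ through a crossing then inserts one $\kappa$ on the other branch. Strand $i$ receives two copies for each self-crossing. Any other strand receives one copy for each crossing with strand $i$, and two strands of a string link cross an even number of times.

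All copies of $\kappa$ therefore cancel. So $J_T$ is fixed by $\sigma$ in each factor, and lies in a tensor power of $U$.

### Step 2. Colours are symmetric forms

Choose representatives $h_\nu\in U$. Attach a symmetric form on $U$ to each component of $\mathcal L$:

- the form $\mu(gz_j\,\cdot)=(\zeta/\eta)\lambda(z_j\,\cdot)$ to the $j$-th component of $L^+$;
- the form $\mu(g\,\cdot)=(\zeta/\eta)\lambda$ to each component of $L^0$;
- the form $\chi_\nu(x)=\operatorname{tr}_U(\ell_x\rho_{h_\nu})$ to the $\nu$-th component of $L^-$.

Any symmetric form $\psi$ on $U$, extended by zero on $kU$, is symmetric on $D$. To see this, note that $\psi$ is invariant under conjugation by $K$, so it kills the basis monomials $E^aF^bK^l$ with $a\ne b$. It is therefore invariant under conjugation by $k$. Thus $\psi(xy)=\psi(yx)$ holds for $x=k$. It also holds for $x\in U$, because $kU$ is a $U$-bimodule. We extend all forms on $U$ by zero from now on.

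Next we check that $X$ commutes with $U$, by the usual calculation for quantum characters. By (J2) with regular colours, $J_T$ commutes with the diagonal image of $U$. Each form applied to $J_T$ in the definition of $X$ has the shape $\phi=\psi(g^{-1}\cdot)$ with $\psi$ symmetric. So it satisfies $\phi(xb)=\phi(S^2(b)x)$.

Suppose $\sum x\otimes y\in U\otimes U^{\otimes m}$ commutes with $U$. For $a\in U$, embedded diagonally where needed,

$$\begin{aligned}\sum\phi(x)\,ya&=\sum\phi\big(xa_{(2)}S^{-1}(a_{(1)})\big)\,ya_{(3)}=\sum\phi\big(S(a_{(1)})xa_{(2)}\big)\,ya_{(3)}\\&=\sum\phi\big(S(a_{(1)})a_{(2)}x\big)\,a_{(3)}y=\sum\phi(x)\,ay.\end{aligned}$$

By induction $X$ commutes with $U$, so $\ell_X$ is $U$-linear. Since $\ell_X$ commutes with right multiplications, cyclicity shows that $t(\ell_X\rho_h)$ depends only on the classes of the $h_\nu$.

### Step 3. Independence of the string link

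Cut the $i$-th component of $L^-$. Take the universal invariant of the resulting $(1,1)$-tangle, and evaluate every circle by its form from Step 2. Call the result $Z_i\in D$. By (J1) and (T1), it is an isotopy invariant of the coloured link $\mathcal L$ with that component marked.

One diagram of this tangle is obtained from $T$ by leaving the chosen strand open, closing all earlier strands on the left, and closing all later strands on the right. Writing $X=\sum x_1\otimes\dots\otimes x_n$, we get

$$Z_i=\sum\ \prod_{\nu<i}\chi_\nu(g^{-1}x_\nu)\ \prod_{\nu>i}\chi_\nu(gx_\nu)\ x_i\ \in U.$$

Now take $V=U^{\otimes(i-1)}$ and $W=U^{\otimes(n-i)}$. By the definitions, $\operatorname{ptr}(\ell_X\rho_h)(1)=Z_ih_i$. So Lemma 2 gives

$$\boxed{\ t_{U^{\otimes n}}(\ell_X\rho_h)=\lambda(Z_ih_i)\qquad(1\le i\le n)\ }\tag{5}$$

The left side does not depend on which component is cut. For a given component, the right side depends neither on $T$ nor on the ordering of the components. Their common value is therefore an isotopy invariant of $\mathcal L$, which we denote by $I(\mathcal L)$.

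If $n=0$, we cut nothing and evaluate every circle. This gives the isotopy invariant $I(\mathcal L)=X$.

Reversing a component of $L^0$ does not change $I(\mathcal L)$, by (J1) and $\lambda\circ S=\lambda$. It does not change $s$ either.

### Step 4. The constants: $\mu(r^{\pm1})=\delta^{\pm1}$

These values are known; we verify them for completeness. Since $\prod_{\nu=1}^{p-1}2\sin(\pi\nu/p)=p$, we have

$$\gamma:=\zeta\,\frac{(q-q^{-1})^{p-1}}{[p-1]!}=\sqrt{2p}\;\mathrm i^{\,p+1}.$$

In the formula for $r$, only the term $m=p-1$, $l=p+1$ contributes. Using $q^{p/2}=\mathrm i$, we get

$$\mu(r)=\gamma\,\frac{1-\mathrm i}{2\sqrt p}\,q^{(3-p)/2+p^2}=\frac{1-\mathrm i}{\sqrt2}\,\mathrm i^{-p}q^{3/2}=\delta.$$

For the inverse, use the ribbon identity $r^{-1}=\sum\beta g\alpha$, where $R=\sum\alpha\otimes\beta$. We have $F^mk^b\,g\,E^mk^a=q^{m(b+2)}F^mE^mk^{a+b}g$, so only the terms $m=p-1$, $b=-a$ contribute. The Gauss sum $\sum_{a\in\mathbb Z/4p}q^{a^2/2}=2(1+\mathrm i)\sqrt p$ gives

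$$\mu(r^{-1})=\frac{\gamma}{4p}\,q^{3(p-1)/2}\sum_{a\in\mathbb Z/4p}q^{(a+p-1)^2/2}=\frac{1+\mathrm i}{\sqrt2}\,\mathrm i^{\,p}q^{-3/2}=\delta^{-1}.$$

### Step 5. The Fenn–Rourke move

Let $\mathcal L'$ be obtained from $\mathcal L$ by the move (T2) on an unknot of framing $\epsilon$. The move takes place in a ball. If $n>0$, choose the cut point outside this ball. It then suffices to compare the universal invariants inside the ball, with the unknot evaluated by $\mu(g\,\cdot)$.

Colour the strands by the regular module $D$. Let $V$ be the tensor product of the copies of $D$ and $D^*$ carried by the bundle. Since $D$ is faithful, (J2) allows us to compare operators on $V$.

By Step 3 we may orient the unknot as we like. Present it as the left closure of an upward strand of framing $\epsilon$ that makes a double crossing of sign $\epsilon$ with the bundle. Before closing, the operator on $D\otimes V$ is the action of

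$$(R_{21}R)^\epsilon\,(r^{-\epsilon}\otimes1)=\Delta(r^{-\epsilon})\,(1\otimes r^\epsilon)\ \in U\otimes U.$$

The equality is the ribbon axiom $\Delta(r)=(R_{21}R)^{-1}(r\otimes r)$.

Closing on the left and evaluating by $\mu(g\,\cdot)$ applies $\mu$ to the first factor. By (2) and Step 4, the result is

$$\mu(r^{-\epsilon})\,r^\epsilon=\delta^{-\epsilon}r^\epsilon .$$

The action of $r^\epsilon$ on $V$ is the full ribbon twist of sign $-\epsilon$. Hence $I(\mathcal L)=\delta^{-\epsilon}I(\mathcal L')$.

The move replaces the linking matrix of $L^0$ by the Schur complement of its diagonal entry $\epsilon$. So the signatures satisfy $s=s'+\epsilon$, and

$$\delta^sI(\mathcal L)=\delta^{s'}I(\mathcal L').$$

By (T2), $\mathrm H^{\log}(M,L)=\delta^sI(\mathcal L)$ is an invariant of $(M,L)$. ∎

## References

- **[BBG]** A. Beliakova, C. Blanchet, N. Geer, *Logarithmic Hennings invariants for restricted quantum sl(2)*, arXiv:1705.03083.
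- **[BBGa]** A. Beliakova, C. Blanchet, A. M. Gainutdinov, *Modified trace is a symmetrised integral*, arXiv:1801.00321.
- **[CGP]** F. Costantino, N. Geer, B. Patureau-Mirand, *Some remarks on the unrolled quantum group of sl(2)*, arXiv:1406.0410.
- **[DGP]** M. De Renzi, N. Geer, B. Patureau-Mirand, *Renormalized Hennings invariants and 2+1-TQFTs*, arXiv:1707.08044.
- **[Fa]** M. Faitg, *A note on symmetric linear forms and traces on the restricted quantum group $\bar U_q(\mathfrak{sl}(2))$*, arXiv:1801.07524.
- **[FGST]** B. Feigin, A. Gainutdinov, A. Semikhatov, I. Tipunin, *Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center*, Comm. Math. Phys. 265 (2006).
- **[FR]** R. Fenn, C. Rourke, *On Kirby's calculus of links*, Topology 18 (1979).
- **[GHP]** N. Geer, N.-P. Ha, B. Patureau-Mirand, *Modified symmetrized integral in G-coalgebras*, arXiv:2209.04691.
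- **[GKP]** N. Geer, J. Kujawa, B. Patureau-Mirand, *Ambidextrous objects and trace functions for nonsemisimple categories*, Proc. Amer. Math. Soc. 141 (2013).
- **[Ha]** K. Habiro, *Bottom tangles and universal invariants*, Algebr. Geom. Topol. 6 (2006).
- **[He]** M. Hennings, *Invariants of links and 3-manifolds obtained from Hopf algebras*, J. London Math. Soc. 54 (1996).
- **[Mu]** J. Murakami, *Generalized Kashaev invariants for knots in three manifolds*, arXiv:1312.0330.
- **[Oh]** T. Ohtsuki, *Quantum Invariants*, World Scientific, 2002.
- **[RT]** N. Reshetikhin, V. Turaev, *Invariants of 3-manifolds via link polynomials and quantum groups*, Invent. Math. 103 (1991).
- **[Tu]** V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
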